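\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{condition}{Condition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Bx}{box}
\DeclareMathOperator{\Inf}{Inf}

\title{Hardness of matrix completion without norm bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the least rank of a real matrix with some prescribed entries is NP-hard to approximate within any constant factor. Earlier results of this strength required the completion to be bounded, positive semidefinite, or over a fixed finite field. The proof uses a choice function, and its final count follows that of Banakh and Kozik for threshold polymorphisms, with dimension in the role of weight.

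We then combine the same choice function with the recently announced hardness of $2$-to-$1$ games. For every $c$, it is NP-hard to tell a partial matrix with a real completion of rank $3$ from one with no completion of rank at most $c$ over any field. It is also NP-hard to tell a $4$-colorable graph from one whose complement has minrank above $c$ over every field.
\end{abstract}

\section{Introduction}

A partial matrix is a matrix in which only some entries are known. Matrix completion asks us to fill in the others so that the rank is as small as possible. If the known positions are random and the hidden matrix is incoherent, convex programming recovers it~\cite{CR}. If the positions are arbitrary, then already deciding whether rank $3$ is achievable is NP-hard, over every field~\cite{Peeters}.

The next question is one of approximation: we are promised a completion of rank $r$ and may return any completion of rank at most $c$. This is a promise constraint satisfaction problem (PCSP) in the sense of~\cite{BBKO}, except that its target is infinite. Rows and columns receive vectors, and each known entry prescribes an inner product.

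What is known about this promise problem comes from graph coloring. For a graph $G$, let $\mr_\F(G)$ be the least rank of a matrix over $\F$, indexed by the vertices, that is non-zero on the diagonal and zero on the edges. This is the minrank of the complement of $G$. It was introduced by Haemers~\cite{Haemers}, and it gives the length of an optimal scalar linear index code~\cite{BBJK}.

A $k$-coloring yields such a matrix of rank $k$. Conversely, if the possible rows can be rounded to finitely many classes, a matrix of low rank yields a coloring or a large independent set. Langberg and Sprintson~\cite{LS} used this over fixed finite fields, and Hardt, Meka, Raghavendra and Weitz~\cite{HMRW} used it for real matrices with bounded entries. Both relied on conjectures about coloring. Chawin and Haviv proved NP-hardness of every constant factor over finite fields~\cite{CH1}, and for bounded or positive semidefinite completions~\cite{CH2}. In 2026, hardness of coloring $3$-colorable graphs with constantly many colors was announced~\cite{FMW,OAIcol}. Fei, Minzer and Wang~\cite{FMW} deduce from it that rank $3$ versus rank $c$ is hard, again for bounded entries.

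For unrestricted real matrices no such rounding exists (Section~\ref{sec:ex1}). As far as we know, three basic questions have remained open:
\begin{enumerate}
\item Is the least rank of a real completion NP-hard to approximate within every constant factor?
\item Is there a fixed $r$ such that rank $r$ versus rank $c$ is NP-hard over the reals for every $c$?
\item Is minrank hard to approximate over the reals, or over a field that the algorithm may choose?
\end{enumerate}
We answer all three positively. Item 1 needs only the PCP theorem and parallel repetition. For items 2 and 3 we use the hardness of $d$-to-$1$ games, established in the preprints~\cite{FMW,OAI21}. We begin with the method.

\subsection{Choice conditions}

A reduction from Label Cover turns each variable into a function of many arguments, with one coordinate for each label. A constraint becomes a map $\pi$ between the coordinates of two functions. To decode, one defines a \emph{choice function} $I$, which selects a few coordinates of each function. Brandts, Wrochna and \v{Z}ivn\'y~\cite{BWZ} showed that the following suffices for hardness of a PCSP.

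\begin{condition}[Layered choice]
For some $M$, every set $I(f)$ has at most $M$ elements, and every chain
\[
f_1\xrightarrow{\pi_{1,2}}f_2\xrightarrow{\pi_{2,3}}\dotsb\xrightarrow{\pi_{M-1,M}}f_M
\]
contains $i<j$ with $\pi_{i,j}(I(f_i))\cap I(f_j)\neq\emptyset$. Here $\pi_{i,j}$ is the composition of the maps from $f_i$ to $f_j$.
\end{condition}

\noindent Important coordinates may lose their importance when a map merges them. Banakh and Kozik~\cite{BK} observed that such maps need not be tested, because Label Cover instances can be made to avoid them.

\begin{condition}[Injective layered choice]
As above, but only for chains in which each map is injective on the coordinates chosen so far, together with their images.
\end{condition}

\noindent They verify this condition for minions of linear threshold functions that always have a heavy coordinate. Their argument has three steps. They choose the heaviest coordinates. They prove that the weight of these coordinates survives every map that does not merge them. Finally, they note that many disjoint sets cannot each carry a fixed share of the total weight.

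\subsection{Dimension in place of weight}

Our proof has three similar steps, the last of which follows their count. Our functions are \emph{tables} $u:\Sigma^R\to\F^c$ that list rows of a completion, and the bounded resource is the dimension $c$.

A set of coordinates is heavy if freezing it makes the span of a random sample of rows as small as possible. The survival statement is Theorem~\ref{thm:heavy}. It says that a typical row $u(x)$ is spanned by the rows in a narrow random box, even though the box is only required to contain the heavy coordinates of $x$. As in~\cite{BK}, survival holds only along maps that merge little. Our restriction is a different one: we bound the fibers of the map, and we do not use smoothness.

The counting step comes in two forms. Along a chain, tables with disjoint heavy sets must occupy independent subspaces. This verifies layered choice, and hence also its injective version, and it answers item 1. For items 2 and 3 we test only nearly injective maps:

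\begin{condition}[$d$-to-$1$ choice]
For some $M$, every set $I(u)$ has at most $M$ elements, and the following holds. Whenever $M$ tables are sent to a common set of coordinates by constraints with fibers of size at most $d$, two of the images of their chosen sets intersect.
\end{condition}

Several ingredients are borrowed. Combining a Russo-type derivative with Friedgut's theorem goes back to Dinur and Safra~\cite{DS}. The graph in Section~\ref{sec:second} is essentially the one used for coloring in~\cite{DMR,GS}. Our low-rank completions come from polynomial interpolation, as in the bound on minrank by local colorings~\cite{SDL}.

\section{Preliminaries and notation}

We write $[n]=\{1,\dots,n\}$. The partial matrices built in Sections~\ref{sec:first} and~\ref{sec:second} have known entries $0$ and $1$, so they make sense over every field. Given a completion of rank at most $c$, we identify its row space with a subspace of $\F^c$. Each column is a linear functional on the rows, which gives the only property of completions that we use:
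\begin{equation}\label{eq:sep}
\text{a row that is non-zero in some column is not spanned by rows that are zero in it.}
\end{equation}

\begin{observation}\label{obs:iid}
If $v_0,\dots,v_k$ are independent and identically distributed vectors in $\F^c$, then $\Pr[v_0\notin\spn(v_1,\dots,v_k)]\le c/(k+1)$.
\end{observation}
\begin{proof}
The vectors that lie outside the span of the others are linearly independent, so there are at most $c$ of them. By symmetry, each index is equally likely to be among them.
\end{proof}

We use two forms of Label Cover. An \emph{$n$-layered instance} has $n$ disjoint layers of variables, a label set $[R_v]$ for each variable $v$, and a list of \emph{chains}. A chain consists of variables $v_1,\dots,v_n$, one from each layer, and maps $\pi_{i,j}:[R_{v_i}]\to[R_{v_j}]$ for $i\le j$. These satisfy $\pi_{i,i}=\mathrm{id}$ and $\pi_{j,l}\circ\pi_{i,j}=\pi_{i,l}$. A labeling $\sigma$ \emph{satisfies} the chain if $\pi_{i,j}(\sigma(v_i))=\sigma(v_j)$ for all $i<j$. It \emph{weakly satisfies} the chain if this holds for some $i<j$.

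\begin{theorem}[\cite{BWZ}; see also {\cite[Appendix B]{BK}}]\label{thm:llc}
For all $n\ge2$ and $\delta>0$ there is $R$ for which the following is NP-hard. Given an $n$-layered instance with all $R_v\le R$, distinguish whether some labeling satisfies all chains, or every labeling weakly satisfies at most a $\delta$ fraction of them.
\end{theorem}

A \emph{$d$-to-$1$ game} is a bipartite multigraph on $V\cup Z$ in which each edge $e=(v,z)$ carries a map $\pi_e:[R]\to[m]$ with fibers of size at most $d$. A labeling $\sigma$ satisfies $e$ if $\pi_e(\sigma(v))=\sigma(z)$. We say that \emph{$d$-to-$1$ games are hard} if, for every $\delta>0$ and suitable constants $R,m$, it is NP-hard to distinguish satisfiable games from games in which at most a $\delta$ fraction of the edges can be satisfied.

\begin{theorem}[\cite{FMW} for $d=4$; \cite{OAI21} for $d=2$]\label{thm:dto1}
For $d=4$ and for $d=2$, $d$-to-$1$ games are hard.
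\end{theorem}

\subsection{Boxes}

Let $\Sigma$ be a finite alphabet, let $\pi:[R]\to[m]$, and let $H=(H_1,\dots,H_m)$ be a tuple of subsets of $\Sigma$, called \emph{sides}. For a table $u:\Sigma^R\to\F^c$ put
\[
\Bx(\pi,H)=\{x\in\Sigma^R: x_\ell\in H_{\pi(\ell)}\text{ for all }\ell\},\qquad
\langle u,\pi,H\rangle=\spn\{u(x):x\in\Bx(\pi,H)\}.
\]
A point $x$ \emph{avoids} $(\pi,H)$ if $x_\ell\notin H_{\pi(\ell)}$ for all $\ell$. For $J\subseteq[R]$, a \emph{$J$-copy} of $x$ agrees with $x$ on $J$ and has fresh, independent, uniform coordinates elsewhere.

Fix $s$ with $2\le s\le|\Sigma|$, and suppose that the fibers of $\pi$ have size at most $s$. The distribution $\D(\pi,J)$ on pairs $(x,H)$ is defined as follows. The point $x$ is uniform. Given $x$, the sides are independent, and $H_b$ is uniform among the $s$-element sets containing $\{x_\ell:\ell\in J,\ \pi(\ell)=b\}$.

\begin{observation}\label{obs:D}
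Let $(x,H)\sim\D(\pi,J)$.
\begin{enumerate}
\item If $J_0\subseteq J$ and $x'$ is a $J_0$-copy of $x$, then $(x',H)\sim\D(\pi,J_0)$. In particular, the sides are independent uniform $s$-element sets.
\item Given $H$, the restrictions of $x$ to the fibers are independent. The law of $x$ on $\pi^{-1}(b)$ depends only on $H_b$, and it is uniform if $b\notin\pi(J)$.
\end{enumerate}
\end{observation}
\begin{proof}
The pairs $(x|_{\pi^{-1}(b)},H_b)$ are independent for different $b$, which gives item 2. The law of each pair is invariant under permutations of $\Sigma$. Hence, given the values of $x$ on $J_0$, all $s$-element sets containing the relevant values are equally likely to be $H_b$. This gives item 1.
\end{proof}

Finally, let $S$ be a function on a product probability space $\Omega^m$. The \emph{influence} $\Inf_b(S)$ is the probability that resampling coordinate $b$ changes the value of $S$. We need Friedgut's junta theorem for functions with an arbitrary range. Appendix~\ref{app:junta} derives it from the usual version.

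\begin{proposition}\label{prop:junta}
For all $\lambda,A,\eta>0$ there is $K_0$ with the following property. Let every element of the finite space $\Omega$ have probability at least $\lambda$, and let $\sum_b\Inf_b(S)\le A$. Then there is $B\subseteq[m]$ with $|B|\le K_0$ such that, for every $B'\supseteq B$, resampling all coordinates outside $B'$ changes $S$ with probability at most $\eta$.
\end{proposition}

\section{The main results}

The first theorem does not depend on Theorem~\ref{thm:dto1}.

\begin{theorem}\label{thm:first}
For every $n\ge2$ it is NP-hard to distinguish the following cases for a partial matrix $A$ with known entries in $\{0,1\}$:
\begin{itemize}
\item $A$ has a completion of rank at most $4n$ over every field with at least $n^2$ elements;
\item over every field, every completion of $A$ has rank at least $n^2$.
\end{itemize}
\end{theorem}

\noindent The second theorem makes the promised rank independent of the gap.

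\begin{theorem}\label{thm:second}
Let $d\ge2$ be such that $d$-to-$1$ games are hard. For every $c\ge 2d$, both of the following problems are NP-hard.
\begin{enumerate}
\item Given a partial matrix with known entries in $\{0,1\}$, distinguish whether it has a completion of rank at most $d+1$ over every field with at least $2d$ elements, or no completion of rank at most $c$ over any field.
\item Given a graph $G$, distinguish whether $G$ is $2d$-colorable, or $\mr_\F(G)>c$ for every field $\F$.
\end{enumerate}
\end{theorem}

\noindent With~\cite{FMW} this gives rank $5$ and $8$ colors. With~\cite{OAI21} it gives rank $3$ and $4$ colors. The proofs are in Sections~\ref{sec:first} and~\ref{sec:second}, and their common tool is in Section~\ref{sec:heavy}.

\begin{corollary}
The least rank of a real completion is NP-hard to approximate within any constant factor. If $d$-to-$1$ games are hard, then rank $2d-1$ versus rank above $c$ is NP-hard for every $c\ge 2d$. This holds even when the promised completion is positive semidefinite with entries in $[-1,1]$ and the returned one is unrestricted.
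\end{corollary}
\begin{proof}
The first statement is Theorem~\ref{thm:first} for large $n$. For the second, take a graph $G$ from Theorem~\ref{thm:second} with $c+1$ in place of $c$. Prescribe $1$ on the diagonal and $-1/(2d-1)$ on the edges. A $2d$-coloring sends the vertices to a regular simplex in $\mathbb R^{2d-1}$, and the Gram matrix is a completion of the required kind. Conversely, adding $1/(2d-1)$ to every entry of a completion raises its rank by at most one and makes it vanish on the edges. So every completion has rank at least $\mr_{\mathbb R}(G)-1$.
\end{proof}

In the matrices of Theorems~\ref{thm:first} and~\ref{thm:second}, each column has exactly one known $1$, and its other known entries are $0$. For such matrices rank $3$ is the best possible promise.

\begin{observation}
For such matrices, the existence of a real completion of rank at most $2$ is decidable in polynomial time.
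\end{observation}
\begin{proof}
Rows without a known $1$ can be filled with zeros, so we delete them. The remaining rows must be non-zero vectors in the plane, and two rows with a known $0$ in a common column must be parallel. Take the equivalence relation generated by these pairs. If the $1$-row of some column is equivalent to one of its $0$-rows, then \eqref{eq:sep} fails. Otherwise we give the classes pairwise non-parallel vectors, and every column can be realized by a linear functional.
\end{proof}

Two examples follow. The first shows why our theorems are not consequences of the hardness of coloring. The second illustrates the hypotheses of Section~\ref{sec:heavy}.

\subsection{Example 1: coloring is not enough}\label{sec:ex1}

Let $D$ be a loopless digraph whose vertices are distinct real numbers. Let $L(D)$ be the graph on the arcs of $D$ in which two arcs are adjacent when the head of one is the tail of the other.

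\begin{observation}
For every $D$ we have $\mr_{\mathbb R}(L(D))\le4$.
\end{observation}
\begin{proof}
Put $(b-a')(a-b')$ in row $(a,b)$ and column $(a',b')$. This vanishes on adjacent arcs and equals $-(a-b)^2$ on the diagonal. It expands to $ab-bb'-aa'+a'b'$, a sum of four matrices of rank at most one.
\end{proof}

\noindent The chromatic number of $L(D)$ is at least $\log_2\chi(D)$, so real minrank does not bound the chromatic number. Moreover, this construction is the step that lowers the number of colors in~\cite{KOWZ,GS}, and it underlies~\cite{CH1,CH2}. Its outputs always have real completions of small rank.

\subsection{Example 2: what a narrow box can span}

Let $|\Sigma|>s$, and consider boxes whose sides have $s$ elements. Suppose first that $u(x)$ is the standard basis vector indexed by $x_1$. A box spans $u(x)$ exactly when $x_1\in H_{\pi(1)}$. So a random box often misses $u(x)$, but it never does once it is told the value of one coordinate.

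Now let $u(x)=1$ if $x$ uses more than $s$ symbols, and $u(x)=0$ otherwise. For large $R$, almost every point has value $1$. Along the identity map, almost every box contains such a point. Along the constant map, $u$ vanishes on every box. Thus a map with large fibers can erase the typical behavior of a table, and such maps have to be excluded.

\section{Heavy coordinates (towards Theorems~\ref{thm:first} and~\ref{thm:second})}\label{sec:heavy}

In this section we forget about matrices and define the choice function on arbitrary tables.

\begin{theorem}\label{thm:heavy}
For all $N\ge s\ge2$, $c\ge1$ and $0<\varepsilon<1$ there is $K$ with the following property. Every table $u:\Sigma^R\to\F^c$ with $|\Sigma|=N$ has a set $I(u)\subseteq[R]$ of size at most $K$ such that, for every map $\pi$ with fibers of size at most $s$,
\[
\Pr_{(x,H)\sim\D(\pi,I(u))}\bigl[u(x)\notin\langle u,\pi,H\rangle\bigr]\le\varepsilon .
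\]
\end{theorem}

\noindent The bound $K$ depends on neither $R$ nor the field, and the set $I(u)$ does not depend on $\pi$. We first allow the set to depend on $\pi$, and then remove this dependence.

\subsection{One map at a time}

\begin{lemma}\label{lem:one}
For all $N\ge s\ge2$, $c\ge1$ and $\eta>0$ there is $K_0$ with the following property. For every table $u$ as above and every $\pi:[R]\to[m]$ with fibers of size at most $s$, there is $B\subseteq[m]$ with $|B|\le K_0$ such that, for every $B'\supseteq B$,
\[
\Pr_{(x,H)\sim\D(\pi,\pi^{-1}(B'))}\bigl[u(x)\notin\langle u,\pi,H\rangle\bigr]\le\eta .
\]
\end{lemma}
\begin{proof}
We may assume that every fiber has exactly $s$ elements. To arrange this, add coordinates on which $u$ does not depend. The spans do not change, and by Observation~\ref{obs:D} neither does the joint law of $H$ and the original coordinates.

A \emph{state} is a triple $(a,P,t)$, where $P$ is an $s$-element subset of $\Sigma$, $a\in P^s$ and $t\in\{0,1\}$. For $\theta\in[0,1]$ we sample a state as follows. The tuple $a$ is uniform in $\Sigma^s$. The set $P$ is uniform among the sets containing the entries of $a$. Independently, $t=1$ with probability $\theta$. Every pair $(a,P)$ has probability at least $\lambda=N^{-s}2^{-N}$.

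Put $Q(a,P,0)=\{a\}$ and $Q(a,P,1)=P^s$. For a tuple $\omega=(\omega_1,\dots,\omega_m)$ of independent states, define
\[
S(\omega)=\spn\{u(x): x|_{\pi^{-1}(b)}\in Q(\omega_b)\text{ for all }b\}.
\]
Let $S_b^0$ and $S_b^1$ be the values of $S$ when the bit of $\omega_b$ is set to $0$ and to $1$. Put $p_b=\Pr[S_b^0\ne S_b^1]$. Since $S_b^0\subseteq S_b^1$, we have
\[
\frac{d}{d\theta}\,\E[\dim S]=\sum_b\E[\dim S_b^1-\dim S_b^0]\ \ge\ \sum_b p_b .
\]
The expected dimension lies in $[0,c]$. By the mean value theorem, some $\theta\in[1/3,2/3]$ satisfies $\sum_bp_b\le3c$. We fix this $\theta$. Every state now has probability at least $\lambda/3$.

Next we bound the influences. Fix all states except $\omega_b$, and suppose that $S_b^0=S_b^1$ for every pair $(a,P)$. Two sets $P,P'$ with a common symbol both admit the constant tuple on that symbol, so $P^s$ and $(P')^s$ give the same value of $S$. As $s\ge2$, any two $s$-element sets intersect a common third one. It follows that $S$ does not depend on $\omega_b$ at all.

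Therefore, whenever $S$ depends on $\omega_b$, some pair $(a,P)$ has $S_b^0\neq S_b^1$. That pair has probability at least $\lambda$, so $\Inf_b(S)\le p_b/\lambda$. The total influence is at most $3c/\lambda$, and Proposition~\ref{prop:junta} provides the set $B$.

Let $B'\supseteq B$, and obtain $\omega'$ from $\omega$ by resampling the states outside $B'$. Let $H$ consist of the sets $P$ in $\omega$, and let $x$ be assembled from the tuples $a$ in $\omega'$. Then $(x,H)\sim\D(\pi,\pi^{-1}(B'))$. We always have $u(x)\in S(\omega')$ and $S(\omega)\subseteq\langle u,\pi,H\rangle$. The two subspaces $S(\omega)$ and $S(\omega')$ are equal with probability at least $1-\eta$, which proves the lemma.
\end{proof}

\subsection{One set for all maps}

For $J\subseteq[R]$ and $k\ge1$, let $x$ be uniform and let $x^1,\dots,x^k$ be $J$-copies of $x$. Put
\[
\varphi(J,k)=\E\bigl[\dim\spn(u(x^1),\dots,u(x^k))\bigr]\in[0,c].
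\]
The heavy coordinates will form a set minimizing $\varphi$. The next lemma explains why: if freezing more coordinates costs no further dimension, then it does not change the span.

\begin{lemma}\label{lem:compare}
Let $J\subseteq J'$ and $k,k'\ge1$. Let $x$ be uniform, let $x^1,\dots,x^k$ be $J'$-copies of $x$, and let $\tilde x$ be a $J$-copy of $x$. Then
\[
\Pr\bigl[u(\tilde x)\notin\spn(u(x^1),\dots,u(x^k))\bigr]\le\varphi(J,k')-\varphi(J',k)+\frac{c^2(k+1)}{k'} .
\]
\end{lemma}
\begin{proof}
Call the probability on the left $p$, and let $U$ be the span of $u(x^1),\dots,u(x^k),u(\tilde x)$. Then $\E[\dim U]=\varphi(J',k)+p$.

Let $W$ be the span of the values of $u$ at $k'$ further $J$-copies of $x$. Condition on $x|_J$. Each of the $k+1$ points defining $U$, taken by itself, is then distributed like these copies and is independent of them. By Observation~\ref{obs:iid} and a union bound, $\Pr[U\not\subseteq W]\le c(k+1)/k'$. Hence $\E[\dim U]\le\varphi(J,k')+c^2(k+1)/k'$.
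\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Put $\gamma=\varepsilon/3$ and $T=\lceil c/\gamma\rceil$. Define sample sizes $k_0>k_1>\dots>k_T$ by
\[
k_T=1,\qquad k_i=\lceil c^2(k_{i+1}+1)/\gamma\rceil .
\]
Take $K_0$ from Lemma~\ref{lem:one} with $\eta=\gamma/k_0$. Define $m_0=0$ and $m_{i+1}=s(m_i+K_0)$, and let $K=m_T$. None of these numbers depends on $u$.

Given $u$, let $\psi_i=\min\{\varphi(J,k_i):|J|\le m_i\}$. Since $\psi_0-\psi_T\le c$, there is $i<T$ with $\psi_i-\psi_{i+1}\le\gamma$. We let $I(u)$ be a set $J$ attaining $\psi_i$.

Now take any $\pi$, the set $B$ from Lemma~\ref{lem:one}, and $J'=\pi^{-1}(B\cup\pi(J))$. Then $J\subseteq J'$ and $|J'|\le m_{i+1}$. Consequently
\[
\varphi(J,k_i)-\varphi(J',k_{i+1})\le\psi_i-\psi_{i+1}\le\gamma .
\]
Sample $(x,H)\sim\D(\pi,J')$. Let $x^1,\dots,x^k$ be $J'$-copies of $x$, where $k=k_{i+1}$, and let $\tilde x$ be a $J$-copy of $x$.

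By Observation~\ref{obs:D}, each pair $(x^j,H)$ has law $\D(\pi,J')$. So by Lemma~\ref{lem:one}, all the vectors $u(x^j)$ lie in $\langle u,\pi,H\rangle$, except with probability $k\eta\le\gamma$. By Lemma~\ref{lem:compare} with $k'=k_i$, they span $u(\tilde x)$, except with probability $2\gamma$. Since $(\tilde x,H)\sim\D(\pi,J)$, the theorem follows.
\end{proof}

\section{A proof of Theorem~\ref{thm:first}}\label{sec:first}

Take $K\ge1$ from Theorem~\ref{thm:heavy} with $N=n$, $s=2$, $c=n^2$ and $\varepsilon=1/(2n^2)$. We reduce from Theorem~\ref{thm:llc} with $\delta=1/(2K^2)$.

Each layer receives its own alphabet. Let $\Sigma$ be the disjoint union of sets $\Sigma_1,\dots,\Sigma_n$, each of size $n$. The rows of the partial matrix are the pairs $(v,x)$, where $v$ is a variable in some layer $j$ and $x\in\Sigma_j^{R_v}$. A column is specified by:
\begin{itemize}
\item a chain $v_1,\dots,v_n$ with maps $\pi_{i,j}$;
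\item sides $H_\ell\subseteq\Sigma$ for $\ell\in[R_{v_1}]$, each of size at most $4n-1$;
\item a row $(v_i,x)$ with $x_{\pi_{1,i}(\ell)}\notin H_\ell$ for all $\ell$.
\end{itemize}
This column has a $1$ in row $(v_i,x)$. It has a $0$ in every row $(v_j,x')$ such that $x'_{\pi_{1,j}(\ell)}\in H_\ell$ for all $\ell$. The remaining entries are unknown. Since $n$ and $R$ are constants, the construction takes polynomial time.

\subsection{Completeness of Theorem~\ref{thm:first}}

Let $\sigma$ satisfy all chains, and identify $\Sigma$ with a subset of $\F$. To a row $(v,x)$ assign the element $x_{\sigma(v)}$. To a column as above assign the polynomial
\[
p(X)=\prod_{h\in H_{\sigma(v_1)}}\frac{X-h}{x_{\sigma(v_i)}-h}.
\]
The denominators are non-zero because $\sigma(v_i)=\pi_{1,i}(\sigma(v_1))$. Fill each entry with the value of the column's polynomial at the row's element. In row $(v_i,x)$ this value is $1$. A row with a prescribed $0$ has its element in $H_{\sigma(v_1)}$, so there the value is $0$. The polynomials have degree below $4n$, and hence the rank is at most $4n$.

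\subsection{Soundness of Theorem~\ref{thm:first}}

Suppose that, over some field, there is a completion of rank below $n^2$. For a variable $v$ in layer $j$, the rows $(v,x)$ form a table $u_v:\Sigma_j^{R_v}\to\F^{n^2}$. We verify layered choice.

\begin{claim}\label{cl:chain}
Every chain has $i<j$ with $\pi_{i,j}(I(u_{v_i}))\cap I(u_{v_j})\ne\emptyset$.
\end{claim}
\begin{proof}
Write $u_j=u_{v_j}$ and $J_j=I(u_j)$, and suppose that the claim fails for this chain. Then, for each $\ell\in[R_{v_1}]$, there is at most one $j$ with $\pi_{1,j}(\ell)\in J_j$.

For each layer $j$ we make two independent random choices. First we choose points $x^{j,1},\dots,x^{j,n}\in\Sigma_j^{R_{v_j}}$ by listing $\Sigma_j$ in a random order in every coordinate, independently. Each of these points is uniform, and any two of them differ in every coordinate. Second we choose a box $T_j=\prod_b P^j_b$. Here $P^j_b=\Sigma_j$ for $b\in J_j$, while for $b\notin J_j$ the side $P^j_b$ is an independent uniform two-element subset of $\Sigma_j$.

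Apply Theorem~\ref{thm:heavy} to $u_j$ and the identity map. Enlarging the sides on $J_j$ to all of $\Sigma_j$ can only enlarge the span. So $u_j(x^{j,t})\in\spn u_j(T_j)$, except with probability $\varepsilon$. As $n^2\varepsilon<1$, we can fix the choices so that
\begin{equation}\label{eq:thin}
u_j(x^{j,t})\in\spn u_j(T_j)\qquad\text{for all }j,t\in[n].
\end{equation}

We show that these $n^2$ vectors are linearly independent. Fix $i,t\in[n]$ and put
\[
H_\ell=\Bigl(\Sigma_i\setminus\bigl\{x^{i,t}_{\pi_{1,i}(\ell)}\bigr\}\Bigr)\ \cup\ \bigcup_{j\ne i}P^j_{\pi_{1,j}(\ell)} .
\]
At most one set in the last union is a whole alphabet. Therefore $|H_\ell|\le(n-1)+n+2(n-2)<4n$. The alphabets are disjoint, so $H_\ell$ omits $x^{i,t}_{\pi_{1,i}(\ell)}$. Thus the chain, these sides and the row $(v_i,x^{i,t})$ specify a column.

This column is $1$ on $u_i(x^{i,t})$, and it is $0$ on $u_i(x^{i,t'})$ for $t'\ne t$. For $j\ne i$ it is $0$ on all of $u_j(T_j)$, and so by~\eqref{eq:thin} it is $0$ on every $u_j(x^{j,t'})$. By~\eqref{eq:sep}, none of the $n^2$ vectors is spanned by the others. This contradicts the bound on the rank.
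\end{proof}

Label each variable $v$ with an independent uniform element of $I(u_v)$, or arbitrarily if this set is empty. By Claim~\ref{cl:chain}, each chain is weakly satisfied with probability at least $1/K^2>\delta$. So the layered instance was not a negative one, and Theorem~\ref{thm:first} is proved.

\section{A proof of Theorem~\ref{thm:second}}\label{sec:second}

Let $|\Sigma|=2d$ and $M=16c^2$. Take $K\ge1$ from Theorem~\ref{thm:heavy} with $N=2d$, $s=d$, dimension $c$ and $\varepsilon=1/(4M)$. We reduce from $d$-to-$1$ games with $\delta=1/(2MK^2)$, and we assume that the game has no isolated vertices. In this section all sides have exactly $d$ elements.

\emph{The partial matrix} has rows $(v,x)$ for $v\in V$ and $x\in\Sigma^R$. A column consists of an edge $e=(v,z)$, sides $H=(H_1,\dots,H_m)$, and a point $x$ avoiding $(\pi_e,H)$. It has a $1$ in row $(v,x)$. It has a $0$ in row $(v',x')$ whenever $x'\in\Bx(\pi_{e'},H)$ for some edge $e'=(v',z)$.

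\emph{The graph} has the same pairs $(v,x)$ as its vertices. We join $(v,x)$ and $(v',x')$ if there are edges $e=(v,z)$ and $e'=(v',z)$, possibly equal, such that $x_\ell\ne x'_{\ell'}$ whenever $\pi_e(\ell)=\pi_{e'}(\ell')$.

Both constructions take polynomial time. Parallel edges of the game might prescribe two values for one entry, or create a loop. The completeness argument below shows that the game is then unsatisfiable. In that case we output the identity matrix of order $c+1$, or the clique on $c+1$ vertices.

\subsection{Completeness of Theorem~\ref{thm:second}}

Let $\sigma$ satisfy the game. Color $(v,x)$ by $x_{\sigma(v)}$. For edges $e=(v,z)$ and $e'=(v',z)$ we have $\pi_e(\sigma(v))=\pi_{e'}(\sigma(v'))$, so this is a proper coloring with $2d$ colors.

For the matrix, identify $\Sigma$ with a subset of $\F$. To the column $(e,H,x)$ with $e=(v,z)$ assign the polynomial
\[
\prod_{h\in H_{\sigma(z)}}\frac{X-h}{x_{\sigma(v)}-h},
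\]
and evaluate it at the colors of the rows. As in Section~\ref{sec:first}, this matches every prescribed value. The polynomials have degree $d$, so the rank is at most $d+1$.

\subsection{Soundness of Theorem~\ref{thm:second}}

Suppose that, over some field, the partial matrix has a completion of rank at most $c$, or that $\mr_\F(G)\le c$. In either case the rows form tables $u_v:\Sigma^R\to\F^c$. For $z\in Z$ put
\[
S_z(H)=\sum_{e'=(v',z)}\langle u_{v'},\pi_{e'},H\rangle .
\]
Then
\begin{equation}\label{eq:star}
u_v(y)\notin S_z(H)\qquad\text{whenever }e=(v,z)\text{ is an edge and }y\text{ avoids }(\pi_e,H).
\end{equation}
For the matrix, this is~\eqref{eq:sep} applied to the column $(e,H,y)$. For the graph, use the column of the vertex $(v,y)$, which is adjacent to every vertex contributing to $S_z(H)$. From now on we use only~\eqref{eq:star}, and we verify $d$-to-$1$ choice.

\begin{claim}\label{cl:star}
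Let $e_j=(v_j,z)$ for $j\in[M]$ be edges at a common vertex $z$, not necessarily distinct. Then the sets $\pi_{e_j}(I(u_{v_j}))$ are not pairwise disjoint.
\end{claim}
\begin{proof}
Write $u_j=u_{v_j}$, $\pi_j=\pi_{e_j}$ and $J_j=I(u_j)$, and suppose that the sets $\pi_j(J_j)$ are pairwise disjoint.

Choose independent uniform sides $H_1,\dots,H_m$. Given $H$, sample points $x^1,\dots,x^M$ independently, so that $(x^j,H)\sim\D(\pi_j,J_j)$. By Observation~\ref{obs:D}, the point $x^j$ depends on $H$ only through the sides indexed by $\pi_j(J_j)$. Hence $x^1,\dots,x^M$ are independent and uniform.

Let $W_i=\spn(u_1(x^1),\dots,u_i(x^i))$, with $W_0=\{0\}$, and let $q_i=\Pr[u_i(x^i)\notin W_{i-1}]$. Then $\sum_iq_i=\E[\dim W_M]\le c$. Fix $i$ with $q_i\le c/M$.

The complementary sides $\bar H_b=\Sigma\setminus H_b$ are also independent uniform $d$-element sets. Given $H$, and with fresh randomness, sample $y$ so that $(y,\bar H)\sim\D(\pi_i,[R])$. The point $y$ is uniform and avoids $(\pi_i,H)$. Let $y^1,\dots,y^k$ be $J_i$-copies of $y$, where $k=4c$. Consider three events.
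\begin{itemize}
\item \emph{The vector $u_i(y)$ is not spanned by $u_i(y^1),\dots,u_i(y^k)$.} Given $y|_{J_i}$, these $k+1$ points are independent and identically distributed. By Observation~\ref{obs:iid}, the probability is below $1/4$.
\item \emph{Some $u_i(y^t)$ lies outside $W_{i-1}$.} Each $y^t$ is uniform and depends on $H$ only through the sides indexed by $\pi_i(J_i)$. So it is independent of $x^1,\dots,x^{i-1}$, just as $x^i$ is. The probability is at most $kq_i\le1/4$.
\item \emph{The space $W_{i-1}$ is not contained in $S_z(H)$.} By Theorem~\ref{thm:heavy}, the probability is at most $M\varepsilon=1/4$.
\end{itemize}
With positive probability none of these events occurs. Then $u_i(y)\in S_z(H)$, which contradicts~\eqref{eq:star}.
\end{proof}

Applying Claim~\ref{cl:star} to $M$ copies of one edge shows that every set $I(u_v)$ is non-empty. For each $z$, take a maximal family of edges $e=(v,z)$ whose sets $\pi_e(I(u_v))$ are pairwise disjoint, and let $L_z$ be the union of these sets. The family has fewer than $M$ members, so $|L_z|\le MK$. By maximality, $L_z$ meets $\pi_e(I(u_v))$ for every edge $e=(v,z)$.

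Label each $v$ with a uniform element of $I(u_v)$ and each $z$ with a uniform element of $L_z$, independently. Every edge is satisfied with probability at least $1/(MK^2)>\delta$. So the game was not a negative instance, and Theorem~\ref{thm:second} is proved.

\section{Conclusions}

We used a choice function to prove hardness for a promise problem whose target is infinite and cannot be rounded to a finite one. The only finiteness we needed was a bound on dimension. This is why the negative cases of Theorems~\ref{thm:first} and~\ref{thm:second} hold over all fields at once.

We have not settled the smallest cases. Is it hard to find a real completion of bounded rank when rank $2$ is promised? This would follow if item 2 of Theorem~\ref{thm:second} held for $3$-colorable graphs, but Example~1 rules out the usual way of lowering the number of colors. Can a constant promise be obtained from smooth Label Cover alone, without $d$-to-$1$ games?

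Finally, our proofs use the known entries exactly, and our gaps are constants. Does hardness persist when an unbounded completion may miss the known entries by a small error? Can the gap grow polynomially with the size of the matrix?

\begin{thebibliography}{99}

\bibitem{BK} D.~Banakh and M.~Kozik. Injective hardness condition for PCSPs. In \emph{LICS}, 2024.

\bibitem{BBJK} Z.~Bar-Yossef, Y.~Birk, T.~S.~Jayram and T.~Kol. Index coding with side information. \emph{IEEE Trans. Inf. Theory} 57(3), 2011.

\bibitem{BBKO} L.~Barto, J.~Bul\'in, A.~Krokhin and J.~Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM} 68(4), 2021.

\bibitem{BWZ} A.~Brandts, M.~Wrochna and S.~\v{Z}ivn\'y. The complexity of promise SAT on non-Boolean domains. \emph{ACM Trans. Comput. Theory} 13(4), 2021.

\bibitem{CR} E.~Cand\`es and B.~Recht. Exact matrix completion via convex optimization. \emph{Found. Comput. Math.} 9, 2009.

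\bibitem{CH1} D.~Chawin and I.~Haviv. Improved NP-hardness of approximation for orthogonality dimension and minrank. \emph{SIAM J. Discrete Math.} 37(4), 2023.

\bibitem{CH2} D.~Chawin and I.~Haviv. New hardness results for low-rank matrix completion. In \emph{MFCS}, 2025.

\bibitem{DMR} I.~Dinur, E.~Mossel and O.~Regev. Conditional hardness for approximate coloring. \emph{SIAM J. Comput.} 39(3), 2009.

\bibitem{DS} I.~Dinur and S.~Safra. On the hardness of approximating minimum vertex cover. \emph{Ann. of Math.} 162, 2005.

\bibitem{FMW} Y.~Fei, D.~Minzer and S.~Wang. On the hardness of $4$-to-$1$ games with perfect completeness. Preprint, arXiv:2610.12378, 2026.

\bibitem{Friedgut} E.~Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica} 18, 1998.

\bibitem{GS} V.~Guruswami and S.~Sandeep. $d$-to-$1$ hardness of coloring $3$-colorable graphs with $O(1)$ colors. In \emph{ICALP}, 2020.

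\bibitem{Haemers} W.~Haemers. An upper bound for the Shannon capacity of a graph. \emph{Colloq. Math. Soc. J\'anos Bolyai} 25, 1978.

\bibitem{HMRW} M.~Hardt, R.~Meka, P.~Raghavendra and B.~Weitz. Computational limits for matrix completion. In \emph{COLT}, 2014.

\bibitem{KOWZ} A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna and S.~\v{Z}ivn\'y. Topology and adjunction in promise constraint satisfaction. \emph{SIAM J. Comput.} 52(1), 2023.

\bibitem{LS} M.~Langberg and A.~Sprintson. On the hardness of approximating the network coding capacity. \emph{IEEE Trans. Inf. Theory} 57(2), 2011.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{OAIcol} OpenAI. Hardness of finding large independent sets in three-colorable graphs. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{OAI21} OpenAI. Perfect completeness for $2$-to-$1$ games. Preprint, \texttt{github.com/openai/math}, September 2026.

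\bibitem{Peeters} R.~Peeters. Orthogonal representations over finite fields and the chromatic number of graphs. \emph{Combinatorica} 16, 1996.

\bibitem{SDL} K.~Shanmugam, A.~Dimakis and M.~Langberg. Local graph coloring and index coding. In \emph{ISIT}, 2013.

\end{thebibliography}

\appendix

\section{Juntas with an arbitrary range}\label{app:junta}

We derive Proposition~\ref{prop:junta} from Friedgut's theorem for product spaces.

\begin{theorem}[\cite{Friedgut}; see {\cite[Section 10.3]{OD}}]\label{thm:friedgut}
For all $\lambda,A,\eta>0$ there is $K_1\ge1$ with the following property. Let every element of the finite space $\Omega$ have probability at least $\lambda$, and let $f:\Omega^m\to\{0,1\}$ satisfy $\sum_b\Inf_b(f)\le A$. Then $f$ agrees, with probability at least $1-\eta$, with a function that depends on at most $K_1$ coordinates.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:junta}]
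Take $K_1$ from Theorem~\ref{thm:friedgut} with error $\eta/8$, and put
\[
B=\{b:\Inf_b(S)\ge\eta/(4K_1)\}.
\]
Then $|B|\le 4AK_1/\eta$, and we take this bound as $K_0$. Let $B'\supseteq B$, and obtain $\omega'$ from $\omega$ by resampling the coordinates outside $B'$.

Let $h$ be any function from the range of $S$ to $\{0,1\}$, and put $f=h\circ S$. We have $\Inf_b(f)\le\Inf_b(S)$ for every $b$. So $f$ agrees, with probability at least $1-\eta/8$, with a function depending on a set $C$ of at most $K_1$ coordinates.

We pass from $\omega$ to $\omega'$ in two stages. First we resample the coordinates outside $B'\cup C$. This does not change the approximating function, so it changes $f$ with probability at most $2\cdot\eta/8$. Then we resample the coordinates of $C\setminus B'$ one at a time. There are at most $K_1$ of them, and each changes $f$ with probability below $\eta/(4K_1)$. Altogether, $\Pr[f(\omega)\ne f(\omega')]\le\eta/2$.

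Now choose $h$ uniformly at random, which is possible because the range of $S$ is finite. It separates any two distinct values with probability $1/2$. Therefore
\[
\Pr[S(\omega)\ne S(\omega')]=2\,\E_h\Pr\bigl[h(S(\omega))\ne h(S(\omega'))\bigr]\le\eta. \qedhere
\]
\end{proof}

\end{document}
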